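\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title[Irreducible connections and cohomology]
{Irreducible connections on curves and bundles without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note proves the theorem of Esnault and Viehweg on irreducible
connections by counting global sections.

Throughout, $X$ is a smooth connected projective curve of genus $g$
over an algebraically closed field $k$ of characteristic $0$, and
$\Sigma\subset X(k)$ is finite and non-empty. We are given a vector
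bundle $E$ of rank $N\geq 1$ with a connection
$$
\nabla: E\longrightarrow \Omega^1_X(\log\Sigma)\otimes E .
$$
It is called \emph{irreducible} if no subsheaf $F\subset E$ with
$0<{\rm rank}(F)<N$ satisfies
$\nabla F\subset\Omega^1_X(\log\Sigma)\otimes F$.

\begin{thm}[Esnault--Viehweg \cite{EV}]\label{thm:ev}
Suppose that $(E,\nabla)$ is irreducible, and let $p\in\Sigma$. Then
$(E,\nabla)|_{X-\{p\}}$ extends to a connection
$$
\nabla': E'\longrightarrow \Omega^1_X(\log\Sigma)\otimes E'
$$
on a semistable vector bundle $E'$ of degree $0$ on $X$.
\end{thm}

For $\PP^1_{\mathbb C}$ this is due to Bolibruch \cite{AB} and Kostov
\cite{Ko}. The proofs of that case in \cite{AB} and \cite{GS} combine
the Birkhoff--Grothendieck splitting, a bound for the splitting type
and Bolibruch's permutation lemma (see also \cite{CC}). The proof in
\cite{EV} starts from a construction of Gabber, which separates the
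eigenvalues of the residue at $p$. An induction along the
Harder--Narasimhan filtration then bounds the instability, and a second
induction raises the degree while controlling the maximal destabilizing
subbundle.

We obtain a simpler proof by asking for more.

\begin{thm}\label{thm:main}
Under the same assumptions, $(E,\nabla)|_{X-\{p\}}$ has a logarithmic
extension $(E',\nabla')$ with $\deg(E')=0$ and
$$
H^0(X,E'\otimes L)=H^1(X,E'\otimes L)=0
$$
for some line bundle $L$ of degree $g-1$.
\end{thm}

For any vector bundle $F$ and any line bundle $L$ of degree $g-1$, the
Riemann--Roch formula reads
\begin{equation}\label{rr}
h^0(F\otimes L)-h^1(F\otimes L)=\deg(F).
\end{equation}
Hence every subsheaf $F\subset E'$ has
$\deg(F)\leq h^0(F\otimes L)=0$, and theorem \ref{thm:main} implies
theorem \ref{thm:ev}. This is the easy half of Faltings' criterion for
semistability \cite{Fa}. For $g\geq2$, Raynaud \cite{Ra} found
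semistable bundles of degree $0$ for which no such $L$ exists, so the
conclusion of theorem \ref{thm:main} is stronger than semistability.

From Bolibruch, Gabber and \cite{EV} we keep the plan of first making
gaps at $p$ which exceed a constant known in advance, and then
correcting the bundle within these gaps. What changes is the global
argument. The only property to be preserved is now the vanishing of one
$H^1$. We get it by differentiating a single section (lemma
\ref{start}), and we preserve it by moving $L$ (lemma \ref{step}). No
Harder--Narasimhan filtration, slope estimate or splitting theorem is
needed, and the residue does not have to be followed along the way.

The local construction of section \ref{sec:local} is classical. It goes
back to Levelt \cite{Le} and is used in \cite{AB} and \cite{GS}.
Producing a basis from the derivatives of one section is an idea of the
Siegel--Shidlovskii method. It appears for connections on curves in
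\cite[section 3]{Ga}, and for irreducible connections on $\PP^1$ in
\cite{Mo}. We prove what we use of both. The only theorems quoted are
the Riemann--Roch formula and the vanishing of $H^1$ for line bundles of
degree $2g-1$.

\section{Levelt's construction}\label{sec:local}

Let $V$ be the $k(X)$-vector space of rational sections of $E$. Choose a
local parameter $t$ at $p$, put $R=k[[t]]$, and write $\hat E$ for the
completed stalk of $E$ at $p$. The operator
$\theta=\nabla_{t\,d/dt}$ acts on $\hat E$ and on $\hat E[t^{-1}]$, with
\begin{equation}\label{leibniz}
\theta(fv)=t\frac{df}{dt}\,v+f\,\theta(v).
\end{equation}

\begin{defn}
A \emph{modification} of $E$ is a vector bundle $F\subset V$ which
equals $E$ on $X-\{p\}$. It is \emph{logarithmic} if
$\nabla F\subset\Omega^1_X(\log\Sigma)\otimes F$.
\end{defn}

Since $E(\ell p)/E(-\ell p)=t^{-\ell}\hat E/t^{\ell}\hat E$ for all
$\ell\geq0$, modifications $F$ correspond bijectively to $R$-lattices
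$\hat F\subset\hat E[t^{-1}]$. The logarithmic ones are those with
$\theta\hat F\subset\hat F$. By (\ref{leibniz}), if $F$ is logarithmic,
so is $F(\ell p)$ for all $\ell\in\Z$.

\begin{lem}\label{triangular}
There is an $R$-basis $e_1,\ldots,e_N$ of $\hat E$ such that
$\theta e_j=\sum_{i\leq j}f_{ij}e_i$ with $f_{ij}\in R$.
\end{lem}

\begin{proof}
We show this by induction on the rank for every free $R$-module $M$ of
finite rank with an additive operator $\theta$ satisfying
(\ref{leibniz}). Let $\Gamma$ be the induced endomorphism of $M/tM$. As
$k$ is algebraically closed of characteristic $0$, it has an eigenvalue
$\lambda$ such that none of $\lambda-1,\lambda-2,\ldots$ is an
eigenvalue. On $t^jM/t^{j+1}M$ the operator $\theta-\lambda$ acts as
$\Gamma+j-\lambda$, which is invertible for $j\geq1$. By completeness
$\theta-\lambda$ is bijective on $tM$.

Let $v\in M$ lift an eigenvector for $\lambda$. Then
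$(\theta-\lambda)v=(\theta-\lambda)u$ for some $u\in tM$. The element
$e_1=v-u$ does not lie in $tM$, and $\theta e_1=\lambda e_1$. Now apply
the induction hypothesis to the free module $M/Re_1$.
\end{proof}

Fix such a basis. For $a=(a_1,\ldots,a_N)\in\Z^N$ let $E_a$ be the
modification whose lattice has the basis
$t^{-a_1}e_1,\ldots,t^{-a_N}e_N$. Its degree is $\deg(E)+\sum_i a_i$.
The formula
$$
\theta(t^{-a_j}e_j)=-a_j\,(t^{-a_j}e_j)
+\sum_{i\leq j}t^{a_i-a_j}f_{ij}\,(t^{-a_i}e_i)
$$
shows that
\begin{equation}\label{cone}
E_a \mbox{ is logarithmic if } a_1\geq a_2\geq\cdots\geq a_N .
\end{equation}

\section{The proof of theorem \ref{thm:main}}

Irreducibility is used only in the first of the two lemmas below.

\begin{lem}\label{start}
If $(E,\nabla)$ is irreducible, there is an integer $m\geq0$ such that
$H^1(X,F\otimes L)=0$ for every logarithmic modification $F$ of degree
$m$ and every line bundle $L$ of degree $g-1$.
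\end{lem}

\begin{proof}
Choose $c\geq0$ such that $T_X(cp-\Sigma)$ has a section $\xi\neq0$,
and let $D=\nabla_\xi:V\to V$. Then $DF\subset F(cp)$ for every
logarithmic modification $F$. Put
$$
n=(N-1)c+g,\qquad m=N(n+g).
$$
Let $F$ be logarithmic of degree $m$. The bundle $F(-np)$ has degree
$Ng$ and Euler characteristic $N$, so it has a section $s\neq0$. As all
the $F(\ell p)$ are logarithmic, $D^js$ is a section of $F((jc-n)p)$.
Thus
$$
s,\ Ds,\ \ldots,\ D^{N-1}s\ \in\ H^0(X,F(-gp)).
$$

These sections form a basis of $V$. Indeed, let $r\geq1$ be maximal such
that $s,\ldots,D^{r-1}s$ are independent over $k(X)$, and let $W$ be
their span. Then $D^rs\in W$, and $DW\subset W$ by the Leibniz rule.
Every rational vector field is a multiple of $\xi$, so $\nabla$
preserves $W$, and hence the subsheaf $E\cap W$ of $E$, which has rank
$r$. Irreducibility gives $r=N$.

We obtain an injection $L(gp)^{\oplus N}\to F\otimes L$ with torsion
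cokernel. It is surjective on $H^1$, and $H^1(X,L(gp))=0$ since $L(gp)$
has degree $2g-1$.
\end{proof}

The second lemma makes no use of the connection. Let
$\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $\Z^N$.

\begin{lem}\label{step}
Assume that $d=\deg(E_a)>0$ and that $H^1(X,E_a\otimes L)=0$ for a line
bundle $L$ of degree $g-1$. Then
$H^1(X,E_{a-\epsilon_i}\otimes L')=0$ for some $i$ and some line bundle
$L'$ of degree $g-1$.
\end{lem}

\begin{proof}
Put $G=E_a\otimes L$, so that $h^0(G)=d$ by (\ref{rr}). Since
$H^1(X,G)=0$, the sequence
$$
0\longrightarrow H^0(X,G)\longrightarrow H^0(X,G(p))
\longrightarrow G(p)\otimes k(p)\longrightarrow 0
$$
is exact. Thus $h^0(G(p))=d+N$, and the sections of $G(p)$ span its
fibre at $p$, hence its fibre at all but finitely many points. Choose
such a point $q$ at which, in addition, some section of $G$ does not
vanish. Then
$$
h^0(G(p-q))=d>h^0(G(-q)).
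$$
So for $L'=L(p-q)$ the bundle $E_a\otimes L'=G(p-q)$ has a section which
does not vanish at $p$. One of its coordinates in the basis
$(t^{-a_j}e_j)_j$, say the $i$-th, is non-zero at $p$, and therefore this
section does not lie in the subsheaf $E_{a-\epsilon_i}\otimes L'$.
Consequently
$$
h^0(E_{a-\epsilon_i}\otimes L')\leq d-1=\deg(E_{a-\epsilon_i}),
$$
and (\ref{rr}) gives $h^1(E_{a-\epsilon_i}\otimes L')=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $m$ as in lemma \ref{start}, and choose $a\in\Z^N$ with
$$
a_i-a_{i+1}\geq m\ \mbox{ for } i<N,\qquad \deg(E_a)=m .
$$
To find one, start from $a_i=-im-\ell$ with $\ell$ so large that the
degree is at most $m$, and then increase $a_1$.

By (\ref{cone}) and lemma \ref{start}, $H^1(X,E_a((g-1)p))=0$. Applying
lemma \ref{step} $m$ times, we find $b\in\Z^N$ and a line bundle $L$ of
degree $g-1$ with
$$
a_i-m\leq b_i\leq a_i,\qquad \deg(E_b)=0,\qquad H^1(X,E_b\otimes L)=0 .
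$$
By (\ref{rr}), $H^0(X,E_b\otimes L)$ vanishes as well. Finally
$$
b_i\geq a_i-m\geq a_{i+1}\geq b_{i+1}\ \mbox{ for } i<N,
$$
so $E'=E_b$ is logarithmic by (\ref{cone}).
\end{proof}

\begin{rem}
On $\PP^1$ one has $L\cong\sO(-x)$ for every point $x$. Theorem
\ref{thm:main} then says that all the evaluation maps
$H^0(\PP^1,E')\to E'\otimes k(x)$ are bijective. Hence $E'$ is trivial,
which is the form of the theorem proved by Bolibruch and Kostov.
\end{rem}

\begin{rem}
The poles outside $p$ enter only through the choice of $\xi$. The same
proof therefore applies with $\Omega^1_X(\log\Sigma)$ replaced by
$\Omega^1_X(\Delta)$, for any effective divisor $\Delta$ containing $p$
with multiplicity one: take $\xi$ in $T_X(cp-\Delta)$. For results with
irregular poles on $\PP^1$ see \cite{BMM}.
\end{rem}

\end{document}
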